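\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Mor}{Mor}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\B{\mathbb B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cH{\mathcal H}
\def\KF{{K_{\F}}}
\def\KG{{K_{\G}}}
\def\KH{{K_{\cH}}}

\begin{document}

\title[Foliations with trivial canonical class]
{Foliations with trivial canonical class and pairs of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Foliation, Rational Curve, Holonomy}

\begin{abstract}
We give a short proof of the Loray--Pereira--Touzet classification of codimension one
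foliations with numerically trivial canonical bundle on projective manifolds, based on
the holonomy between two rational curves through the same point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a holomorphic foliation, possibly singular, on a complex projective manifold
$X$. There are two evident ways for its canonical bundle $\KF$ to be trivial. The leaves
may be the fibers of a projection $Y\times Z\to Z$ with $K_Y$ trivial, or the tangent sheaf
of $\F$ may be trivialized by global vector fields. Loray, Pereira and Touzet \cite{LPT}
proved that, in codimension one and up to \'etale coverings, these two constructions
together account for every foliation with $\KF\equiv0$ that is not uniruled. Our purpose
is to give a simpler proof of their theorem.

\subsection{Previous results}\label{S:previous}
The starting point of \cite{LPT}, and ours, is Touzet's description of the smooth case
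\cite[Th\'eor\`eme 1.2]{Touzet}. For a smooth codimension one foliation with $\KF\equiv0$
on a projective manifold $X$, at least one of the following holds.
\begin{enumerate}
\item All the leaves are compact.
\item On a finite \'etale covering of $X$, the foliation is the pull-back of a linear
foliation on a torus factor.
\item The foliation is a flat connection on a $\P^1$-bundle $X\to B$ with $K_B\equiv 0$.
\end{enumerate}

The difficulty lies with singular foliations. In \cite{LPT}, deformations of rational
curves give a transversely projective structure. Reduction modulo $p$ gives either a
closed $1$-form with flat coefficients, or local first integrals along the singular set.
In the second case, a study of Schwarzian derivatives and the construction of a positive
current show that $\F$ is smooth after all.

Druel \cite{Druel21} and Druel--Ou \cite{DruelOu} extended the theorem to singular ambient
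spaces. Druel's proof keeps the reduction modulo $p$. It treats $p$-closed foliations with
the minimal model program, Bost's arithmetic algebraicity theorems and the structure
theory of foliations with pseudo-effective conormal bundle.

\subsection{Main results}
We prove the main theorem of \cite{LPT} in full.

\begin{THM}[Loray--Pereira--Touzet]\label{TI:main}
Let $X$ be a projective manifold with $\dim X\ge2$, carrying a codimension one foliation
$\F$ with $\KF\equiv0$.
\begin{enumerate}
\item If $\F$ does not have canonical singularities, then it is uniruled.
\item If $\F$ has canonical singularities, then there are projective manifolds $Y$ and $Z$,
with $K_Y$ trivial, and a finite \'etale covering $Y\times Z\to X$ on which $\F$ becomes the
pull-back of a foliation $\G$ on $Z$ with $T\G$ trivial. When the general leaf of $\F$ is
not algebraic, one has in addition that $\dim Z\ge2$, that $Z$ is an equivariant
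compactification of a commutative algebraic group, and that $\G$ comes from the action of
a Lie subgroup of codimension one.
\end{enumerate}
\end{THM}

A foliation is \emph{purely transcendental} if no algebraic curve through a very general
point is tangent to it. The central step of our proof is the following statement, which
makes no assumption on the singularities.

\begin{THM}\label{TI:pairs}
Let $\F$ be a purely transcendental codimension one foliation on a projective manifold
$X$. Suppose there is a free morphism $f:\P^1\to X$ such that $\deg f^*\KF=0$ and $f^*TX$
has at least two summands of positive degree. Then there are a smooth variety $W$ and a
dominant morphism $e:W\to X$ such that $e^*\F$ is defined by a closed rational $1$-form.
\end{THM}

The idea is as follows. Two rational curves through the same point, both transverse to
$\F$ there, are related by a germ of holonomy $h$. This germ does not change when the pair
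slides along the leaves, and its Taylor coefficients are algebraic functions of the pair.
So $h$ is constant on the Zariski closure $W$ of the sliding family. If $h$ were algebraic,
there would be algebraic curves in the leaves. Hence the graph of $h$ is Zariski dense in
$\P^1\times\P^1$, and this forces the variables to separate in the equation of the
foliation induced on $W\times\P^1$.

\subsection{Outline}
Section \ref{S:prelim} collects definitions and known facts. Section \ref{S:smooth}
contains a Hodge-theoretic criterion for smoothness. In Section \ref{S:product} we use it
to split off the factor $Y$, which reduces Theorem \ref{TI:main} to purely transcendental
foliations. Theorem \ref{TI:pairs} is proved in Section \ref{S:pairs}. In Section
\ref{S:closed} we pass from a closed $1$-form to a group action. In Section
\ref{S:structure} we check that $\F$ is smooth whenever Theorem \ref{TI:pairs} does not
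apply, and we conclude.

Besides standard tools, recalled where they are needed, we quote three theorems: that of
Touzet stated above, the uniruledness criterion of Campana and P\u{a}un, and an identity
of Demailly. All three are also inputs of \cite{LPT}. No result of \cite{LPT} is assumed.
We never reduce $\F$ modulo $p$, and we need neither transversely projective structures
nor local models for the singularities.

\subsection{Attributions}
Several ideas are taken from \cite{LPT}. Corollary \ref{C:canonical} and its proof are in
Section 3 of that paper. Our Section \ref{S:smooth} and Lemma \ref{L:Hsmooth} condense
arguments from its Section 5. Sliding a rational curve along the leaves, an idea going
back to Miyaoka \cite{Miyaoka}, and the use of jets in Lemma \ref{L:trivial} come from its
Section 6. The closed $1$-form in the smooth case, the use of the quasi-Albanese map and
the construction of the group come from its Sections 8 and 9.

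The closest relative of Theorem \ref{TI:pairs} is in the sequel \cite{LPT2}, where sliding
a single curve produces a closed $1$-form on simply connected manifolds, under further
hypotheses. Splitting off the algebraic part of $\F$, and the comparison of canonical
bundles in Lemma \ref{L:KH}, follow Druel \cite{Druel17,Druel21}. The slice used in
\S\ref{SS:slice} is modeled on the Nishi--Matsumura theorem on actions of abelian
varieties, see \cite{Brion}. What we add is the argument with pairs of curves, the
observation that its weak conclusion is enough, and a direct construction of the product
covering.

\section{Preliminaries}\label{S:prelim}

\subsection{Foliations}
Varieties are complex and irreducible, and $n$ denotes the dimension of $X$. A foliation
$\F$ of dimension $r$ is a saturated involutive subsheaf $T\F\subset TX$ of rank $r$, and
$\KF=(\det T\F)^*$. Restriction of forms to the leaves is a morphism
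\[
v:\Omega^r_X\longrightarrow \KF .
\]
Its zero locus is $\sing(\F)$, which has codimension at least two, and $\F$ is
\emph{smooth} when this set is empty. In codimension one, $\F$ is given by some
$\omega\in H^0(X,\Omega^1_X\otimes N\F)$, we have $\KF=K_X\otimes N\F$, and $v$ is the
wedge product with $\omega$.

For a birational morphism $p:\tilde X\to X$ of projective manifolds, identifying $\F$ and
$p^*\F$ outside the exceptional locus gives $K_{p^*\F}=p^*\KF+E$ with $E$ exceptional. The
singularities of $\F$ are \emph{canonical} if $E$ is effective for every such $p$.

The \emph{plaque} of a point $x\notin\sing(\F)$ is the germ at $x$ of the fiber of a local
submersion defining $\F$. A subvariety $V\not\subset\sing(\F)$ is \emph{tangent} to $\F$ if
$TV\subset T\F$ at its general point. Its germ at any $x\in V\setminus\sing(\F)$ then lies
in the plaque of $x$. The foliation is \emph{uniruled} if a tangent rational curve passes
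through the general point of $X$.

\subsection{Quoted results}

\begin{thm}[\cite{CP}, together with \cite{BDPP}]\label{T:CP}
A foliation on a projective manifold which is not uniruled has pseudo-effective canonical
bundle. In particular, so does a projective manifold which is not uniruled.
\end{thm}

\begin{cor}\label{C:canonical}
If $\KF\equiv0$ and $\F$ is not uniruled, then $\F$ has canonical singularities.
\end{cor}
\begin{proof}
With the notation above, $p^*\F$ is not uniruled, so $E\equiv K_{p^*\F}$ is
pseudo-effective. A pseudo-effective exceptional divisor is effective
\cite[Corollary 13]{KL}.
\end{proof}

\begin{thm}[{\cite[proof of the Main Theorem]{Demailly}}]\label{T:Demailly}
Let $L$ be a line bundle on a compact K\"ahler manifold $X$, with a singular metric
$e^{-\varphi}$ whose local weights $\varphi$ are plurisubharmonic. Every
$\omega\in H^0(X,\Omega^1_X\otimes L^*)$ satisfies $\partial(e^{\varphi}\omega)=0$ in the
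sense of currents.
\end{thm}

A projective manifold $Y$ with $K_Y\equiv0$ has a unique Ricci-flat metric in each K\"ahler
class \cite{Yau}. Its fundamental group is virtually abelian, and $K_Y$ becomes trivial on
a finite \'etale covering \cite{Beauville}.

A numerically trivial line bundle $L$ on $X$ is unitary flat, so Hodge theory applies to
it. Holomorphic forms with values in $L$ are closed, and for a K\"ahler form $\kappa$ the
hard Lefschetz theorem gives isomorphisms
\begin{equation}\label{E:HL}
\kappa^{n-k}\wedge\,\cdot\,:H^0(X,\Omega^k_X\otimes L)\longrightarrow
H^{n-k}(X,K_X\otimes L).
\end{equation}

\subsection{Tangent subvarieties}
When $\F$ is purely transcendental, we fix a countable union $\Sigma$ of proper closed
subvarieties of $X$ which contains $\sing(\F)$ and all the tangent curves.

\begin{lemma}\label{L:rigid}
Let $\F$ be purely transcendental, let $g:V\to X$ be a morphism from a variety, and let
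$z\in V$ satisfy $g(z)\notin\Sigma$. If $g$ maps the germ $(V,z)$ into the plaque of
$g(z)$, then $g$ is constant. If moreover $\F$ has codimension one and $n\ge2$, then the
plaque of every point outside $\Sigma$ is Zariski dense.
\end{lemma}
\begin{proof}
A non-constant $g$ would send some curve through $z$ to a tangent curve through $g(z)$. In
codimension one, the Zariski closure of a plaque is either $X$ or a tangent hypersurface,
and the first assertion excludes the latter.
\end{proof}

The next lemma is well known. The foliation defined by the map $\pi$ in it is called the
\emph{algebraic part} of $\F$.

\begin{lemma}\label{L:algpart}
For every foliation $\F$ on a projective manifold $X$, there are a projective manifold
$B$, a dominant rational map $\pi:X\dashrightarrow B$ with irreducible general fibers, and
a purely transcendental foliation $\G$ on $B$ such that $\F=\pi^*\G$. Moreover, $\pi$ is a
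flat morphism outside a closed subset of $X$ of codimension at least two.
\end{lemma}
\begin{proof}
Stratifying the Hilbert scheme, we place the normalizations of all tangent curves in
countably many smooth families $\mathcal C\to S$ over smooth varieties, with evaluation maps
$e:\mathcal C\to X$. A very general $x\in X$ is a regular value of all these maps. Let
$V_x$ be a tangent subvariety through $x$ of maximal dimension.

Take $c\in e^{-1}(x)$ in one of the families. A component $V'$ of $e^{-1}(V_x)$ through $c$
dominates $V_x$, because $e$ is a submersion at $c$. The second projection followed by $e$
maps the variety $V'\times_S\mathcal C$ to $X$, and sends its germ at $(c,c)$ into the
plaque of $x$. The closure of the image is therefore tangent to $\F$. It contains $V_x$ and
the curve determined by $c$, so by maximality this curve lies in $V_x$. Thus $V_x$ contains
every tangent curve through $x$, and hence every tangent subvariety through $x$.

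Let $r$ be the largest integer for which some locally closed subvariety $B_0$ of the
Hilbert scheme parametrizes $r$-dimensional tangent subvarieties with dense union. For very
general $x$ we have $\dim V_x=r$, so $V_x$ is the only member through $x$. The universal
family over a resolution $B$ of $\overline{B_0}$ is thus birational to $X$, and it is flat
over $B$. This defines $\pi$. Being involutive and tangent to the fibers, $\F$ descends to a
foliation $\G$ on $B$, which is purely transcendental by the maximality of $r$.
\end{proof}

\section{Criterion for smoothness}\label{S:smooth}

\begin{prop}\label{P:split}
Let $\F$ be a foliation of dimension $r>0$ with $\KF\equiv0$ on a projective manifold $X$,
and let $\kappa$ be a K\"ahler form. If the class of $v(\kappa^r)$ in $H^r(X,\KF)$ is not
zero, then $\F$ is smooth and $TX=T\F\oplus T\E$ for some foliation $\E$.
\end{prop}
\begin{proof}
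By Serre duality and (\ref{E:HL}), there is $\gamma\in H^0(X,\Omega^r_X\otimes\KF^*)$ with
\[
\int_X v(\kappa^r)\wedge\gamma\wedge\kappa^{n-r}\neq0 .
\]
In an orthonormal frame one sees that the integrand is a universal constant times
$v(\gamma)\,\kappa^n$. So the holomorphic function $v(\gamma)$ is a non-zero constant. Hence
$v$ has no zeros and $\F$ is smooth.

The morphism
\[
TX\longrightarrow \textstyle\bigwedge^{r-1}T^*\F\otimes\KF^*\simeq T\F,\qquad
\xi\longmapsto (i_\xi\gamma)_{|T\F},
\]
is an isomorphism on $T\F$, so its kernel $T\E$ is a complement. Its $r$-th exterior power
is a holomorphic $r$-form with values in $\KF^*$ and with kernel $T\E$. This form is closed,
so $T\E$ is involutive.
\end{proof}

\begin{cor}\label{C:psef}
Let $\F$ be a codimension one foliation with $\KF\equiv0$ on a projective manifold $X$ of
dimension $n\ge2$. If $K_X$ is pseudo-effective, then $\F$ is smooth.
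\end{cor}
\begin{proof}
The bundle $N^*\F\equiv K_X$ has a metric $e^{-\varphi}$ with plurisubharmonic weights. By
Theorem \ref{T:Demailly}, $e^{\varphi}\overline\omega$ is a $\overline\partial$-closed
$(0,1)$-current with values in $N^*\F$. Its pairing with
$v(\kappa^{n-1})=\omega\wedge\kappa^{n-1}$ is a non-zero multiple of
$\int_X ie^{\varphi}\omega\wedge\overline\omega\wedge\kappa^{n-1}>0$. So $v(\kappa^{n-1})$ is
not $\overline\partial$-exact, and Proposition \ref{P:split} applies.
\end{proof}

\section{Factoring out the algebraic part}\label{S:product}

This section reduces Theorem \ref{TI:main} to the purely transcendental case.

\begin{thm}\label{T:product}
Let $\F$ be a foliation with canonical singularities and $\KF\equiv0$ on a projective
manifold $X$. There is a finite \'etale covering $Y\times Z\to X$, with $K_Y$ trivial, on
which $\F$ becomes the pull-back of a purely transcendental foliation on $Z$ with
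numerically trivial canonical bundle.
\end{thm}

Let $\pi$ and $\G$ be as in Lemma \ref{L:algpart}, let $\cH$ be the algebraic part of $\F$,
and let $r$ be its dimension. We may assume $r>0$. Fix a resolution $p:\tilde X\to X$ of
the indeterminacies of $\pi$, and a general fiber $V$ of $\pi\circ p$. Near $V$ the map
$\pi\circ p$ is a submersion to the smooth locus of $\G$. Therefore
\begin{equation}\label{E:adj}
K_V\simeq {K_{p^*\cH}}_{|V}\simeq {K_{p^*\F}}_{|V}.
\end{equation}

\subsection{Smoothness of the algebraic part}

\begin{lemma}\label{L:KH}
The foliation $\cH$ is not uniruled, and $\KH\equiv0$.
\end{lemma}
\begin{proof}
Since $\F$ has canonical singularities, (\ref{E:adj}) shows that $K_V$ is numerically
equivalent to an effective divisor. So $V$ is not uniruled, and neither is $\cH$. By Theorem
\ref{T:CP}, both $\KH$ and $\KG$ are pseudo-effective.

Outside a subset of codimension two, $\F$ and $\cH$ are smooth and $\pi$ is a flat morphism
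to $B\setminus\sing(\G)$. There $d\pi$ induces a morphism $T\F/T\cH\to\pi^*T\G$ which is
generically invertible. Taking determinants, we get
\[
0\equiv\KF=\KH+\pi^*\KG+R
\]
on $X$, with $R$ effective. The three summands are pseudo-effective, so each of them is
numerically trivial.
\end{proof}

\begin{lemma}\label{L:Hsmooth}
The foliation $\cH$ is smooth, and $TX=T\cH\oplus T\E$ for some foliation $\E$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:KH} and Corollary \ref{C:canonical}, $\cH$ has canonical singularities.
Write $j=p_{|V}$. In view of (\ref{E:adj}), the pull-back of $r$-forms factors through
morphisms $j^*\Omega^r_X\to j^*\KH\to K_V$. The composition
\[
H^r(X,\Omega^r_X)\longrightarrow H^r(X,\KH)\longrightarrow H^r(V,K_V)=\C
\]
sends $\kappa^r$ to $\int_Vj^*\kappa^r>0$, and Proposition \ref{P:split} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:product}}\label{SS:slice}
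Since $\cH$ is smooth, $p(V)$ is a compact leaf. Its holonomy is trivial, because it
preserves the rational first integrals given by $\pi$. On a compact K\"ahler manifold, a
smooth foliation with one compact leaf of finite holonomy has all its leaves compact and of
finite holonomy \cite[Theorem 1]{Pereira}.

By Reeb's local stability theorem, each leaf has a saturated neighborhood with a finite
\'etale covering on which $\cH$ is given by a proper submersion to the unit ball
$\B\subset\C^{n-r}$. The fibers are the holonomy coverings of the leaves, that is, the
coverings defined by the kernels of the holonomy representations. The transverse foliation
$\E$ trivializes this submersion holomorphically. As $X$ is connected, all the holonomy
coverings are isomorphic to one projective manifold $Y$, and $K_Y\equiv0$. We obtain finitely
many local biholomorphisms
\[
c_i:Y\times\B\longrightarrow X
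\]
such that each $c_i(\cdot,b)$ is the holonomy covering of a leaf, and such that the sets
$c_i(Y\times\B')$ cover $X$ for some compact ball $\B'\subset\B$.

Let $P\subset\Mor(Y,X)$ be the set of all morphisms which are holonomy coverings of leaves.
Two such coverings of the same leaf differ by an automorphism of $Y$. So $P$ is the union of
the images of $\Aut(Y)\times\B'$ under the maps
\[
\Psi_i:\Aut(Y)\times\B\longrightarrow P,\qquad (g,b)\longmapsto c_i(g(\cdot),b).
\]
The differential of $\Psi_i$ is an isomorphism onto the Zariski tangent space
\[
T_u\Mor(Y,X)=H^0(Y,u^*TX)=H^0(Y,TY)\oplus\C^{n-r},\qquad u=\Psi_i(g,b).
\]
Hence $P$ is a smooth open subset of the complex space $\Mor(Y,X)$.

Fix an ample line bundle $A$ on $X$ and consider the holomorphic map
\[
\lambda:P\longrightarrow\Pic(Y),\qquad u\longmapsto u^*A .
\]
On the summand $H^0(Y,TY)$, its differential is, up to a non-zero constant, the contraction
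$H^0(Y,TY)\to H^1(Y,\mathcal O_Y)$ with the K\"ahler class $c_1(u^*A)$. This is an
isomorphism: it is (\ref{E:HL}) on $Y$ with $k=r-1$ and $L=K_Y^*$. So a connected component
$Z$ of a non-empty fiber of $\lambda$ is a manifold, and $T_uZ$ is complementary to
$H^0(Y,TY)$ for all $u\in Z$. It follows that the evaluation map $Y\times Z\to X$ is a
local biholomorphism.

We claim that $Z$ is compact. The K\"ahler class $\alpha$ of $u^*A$ is independent of
$u\in Z$, and the K\"ahler class $\alpha_i$ of $c_i(\cdot,b)^*A$ is independent of $b$. If
$\Psi_i(g,b)\in Z$, then $g^*\alpha_i=\alpha$, so $g$ is an isometry between the Ricci-flat
metrics in these two classes. Such automorphisms form a compact set. Therefore the closed
sets $\Psi_i^{-1}(Z)\cap(\Aut(Y)\times\B')$ are compact, and their images cover $Z$.

Thus $Y\times Z\to X$ is a finite \'etale covering, and in particular $Z$ is projective. It
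maps each $Y\times\{u\}$ onto a leaf of $\cH$. Replacing $Y$ by a finite \'etale covering, we
make $K_Y$ trivial. The lift of $\F$ contains $TY$, so it is the pull-back of a foliation on
$Z$, whose canonical bundle is numerically trivial. This foliation is purely transcendental,
since the tangent subvarieties through a very general point of $X$ have dimension at most
$r$. \qed

\section{Pairs of free morphisms}\label{S:pairs}

Here we prove Theorem \ref{TI:pairs}, whose hypotheses are in force throughout the section.

\subsection{Free morphisms and their transverse jets}
A morphism $f:\P^1\to X$ is free if $f^*TX$ is globally generated. At such a point
$\Mor(\P^1,X)$ is smooth with tangent space $H^0(\P^1,f^*TX)$, and the evaluation maps
$e_t:f\mapsto f(t)$ are submersions. A general deformation of $f$ avoids any given subset of
codimension two \cite[II.3.5.4, II.3.7]{Kollar}. The number of trivial summands of $f^*TX$
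is $h^0(\P^1,f^*\Omega^1_X)$, so it is upper semicontinuous. Finally, a curve which is not
contained in $\Sigma$ is generically transverse to $\F$.

We can therefore choose a non-empty irreducible Zariski open set $M\subset\Mor(\P^1,X)$ such
that, for every $f\in M$:
\begin{enumerate}
\item[(a)] $f$ is free and $f^*TX$ has at least two summands of positive degree;
\item[(b)] $f(\P^1)$ is disjoint from $\sing(\F)$ and $\deg f^*T\F=0$;
\item[(c)] $f'(0)\notin T\F$.
\end{enumerate}
The fibers $M_x=\{f\in M\mid f(0)=x\}$ of $e_0$ are smooth. The tangent space $T_fM_x$
consists of the sections of $f^*TX$ which vanish at $0$.

After shrinking $M$, the Zariski open set $e_0(M)$ has \'etale coordinates $z_1,\dots,z_n$ in
which $T\F$ is generated by vector fields $\partial_i+b_i\partial_n$, $i<n$, with $b_i$
regular. For $x\in e_0(M)$, let $\phi_x$ be the germ of first integral at $x$ which equals
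$z_n-z_n(x)$ on the $z_n$-axis through $x$. Differentiating the equations
$\partial_i\phi_x=-b_i\partial_n\phi_x$, we express each partial derivative of $\phi_x$ as a
combination of the $\partial_n^k\phi_x$, with regular coefficients that do not depend on $x$.
At $x$, the function $\partial_n^k\phi_x$ takes the value $1$ if $k=1$ and $0$ otherwise. So
the Taylor coefficients of $\phi_x$ at $x$ are regular functions of $x$. Consequently,
\emph{the Taylor coefficients of the germ}
\[
\tau_f=\phi_{f(0)}\circ f:(\C,0)\longrightarrow(\C,0)
\]
\emph{are regular functions of $f\in M$}. By (c), this germ is invertible.

\begin{lemma}\label{L:trivial}
For general $f\in M$, the bundle $f^*T\F$ is trivial.
\end{lemma}
\begin{proof}
Triviality is an open condition, so suppose that it fails for every $f\in M$. Having degree
zero, $f^*T\F$ then has a non-zero section vanishing at $0$. Fix
$x\in e_0(M)\setminus\Sigma$. For $f\in M_x$, such a section is a tangent vector to $M_x$
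which annihilates all the coefficients of $\tau_f=\phi_x\circ f$. Hence, for every $k$, the
morphism $M_x\to\C^k$ given by the first $k$ coefficients is nowhere an immersion, and its
fibers have no isolated points.

Fix $f\in M_x$. The fibers through $f$ stabilize as $k$ grows, so there is an algebraic curve
$C\subset M_x$ through $f$ with $\tau_g=\tau_f$ for all $g\in C$. For small $t$, the map
$e_t$ sends the germ $(C,f)$ into the plaque of $f(t)$. Since $f(0)\notin\Sigma$, we have
$f(t)\notin\Sigma$ for all but countably many $t$. By Lemma \ref{L:rigid}, $e_t$ is constant
on $C$ for infinitely many $t$. Then all members of $C$ equal $f$, which is absurd.
\end{proof}

Shrink $M$ so that $f^*T\F$ is trivial for all $f\in M$. The subspaces
$H^0(\P^1,f^*T\F)\subset T_fM$ now form a subbundle of rank $n-1$. It is the intersection of
the involutive subbundles $T(e_t^*\F)$, $t\in\P^1$, so it defines a foliation $\mathcal T$
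on $M$. Each $e_t$ maps the plaques of $\mathcal T$ isomorphically onto plaques of $\F$.

\subsection{The holonomy of a pair}
For a pair $(f,g)$ in $M\times_XM=\{(f,g)\mid f(0)=g(0)\}$, put
\[
h_{f,g}=\tau_g^{-1}\circ\tau_f .
\]
This germ is characterized by the identity $\phi\circ f=\phi\circ g\circ h_{f,g}$, where
$\phi$ is any local submersion defining $\F$ at $f(0)$. Its Taylor coefficients are regular
functions on $M\times_XM$.

Fix $x\in e_0(M)\setminus\Sigma$ and write $\phi=\phi_x$. By (a), the restriction of $e_1$ to
$M_x$ has rank at least two. So we can pick $f_x,g_x\in M_x$ \emph{with different images}.
Set $h=h_{f_x,g_x}$.

For $y$ in the plaque of $x$, let $f_y$ and $g_y$ be the points of the $\mathcal T$-plaques
of $f_x$ and $g_x$ with $f_y(0)=g_y(0)=y$. Then $\phi\circ f_y=\phi\circ f_x$ and
$\phi\circ g_y=\phi\circ g_x$, so $h_{f_y,g_y}=h$. Let $W\subset M\times_XM$ be the Zariski
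closure of the germ formed by the pairs $(f_y,g_y)$. It is irreducible, and
\[
h_{f,g}=h\quad\text{for all }(f,g)\in W.
\]
The morphism $e:W\to X$, $e(f,g)=f(0)$, is dominant, because its image contains the plaque of
$x$, which is Zariski dense by Lemma \ref{L:rigid}.

Define $F_t,G_t:W\to X$ by $F_t(f,g)=f(t)$ and $G_t(f,g)=g(t)$. Then $F_0=G_0=e$ and
\begin{equation}\label{E:key}
\phi(F_t(w))=\phi(G_{h(t)}(w))
\end{equation}
for all small $t$ and all $w\in W$ close to $w_0=(f_x,g_x)$.

\begin{lemma}\label{L:dense}
The graph of $h$ is Zariski dense in $\P^1\times\P^1$.
\end{lemma}
\begin{proof}
Otherwise the graph is a branch of an algebraic curve. Let $(t,s):C\to\P^1\times\P^1$ be the
normalization of that curve, and let $c_0\in C$ be the point corresponding to the branch.
Consider the morphisms
\[
\alpha,\beta:W\times C\longrightarrow X,\qquad
\alpha(w,c)=F_{t(c)}(w),\quad \beta(w,c)=G_{s(c)}(w).
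\]
Both restrict to $e$ on $W\times\{c_0\}$. So the closure $\Gamma\subset X\times X$ of the
image of $(\alpha,\beta)$ is a variety containing the diagonal. It is not the diagonal,
because $f_x$ and $g_x$ have different images. Hence $\dim\Gamma>n$.

Take a very general point $z\in W\times C$ close to $(w_0,c_0)$, and let $V$ be the component
through $z$ of the fiber of $\alpha$. Then $\beta(z)\notin\Sigma$, and $\beta_{|V}$ is not
constant since $\dim\Gamma>n$. But $\phi\circ\beta=\phi\circ\alpha$ near $z$ by
(\ref{E:key}), so $\beta$ maps the germ $(V,z)$ into a plaque. This contradicts Lemma
\ref{L:rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{TI:pairs}}
Replace $W$ by its smooth locus. The set
\[
\{(t,s)\in\P^1\times\P^1\mid F_t^*\omega\wedge G_s^*\omega=0\text{ on }W\}
\]
is Zariski closed, and by (\ref{E:key}) it contains the graph of $h$. By Lemma
\ref{L:dense} it is all of $\P^1\times\P^1$. Taking $s=0$, we find that
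$F_t^*\omega\wedge e^*\omega=0$ for every $t$.

Now trivialize $N\F$ generically, so that $\omega$ becomes a rational $1$-form. Its pull-back
under the map $W\times\P^1\to X$, $(w,t)\mapsto F_t(w)$, has the form
\[
a\,e^*\omega+b\,dt
\]
with $a,b$ rational functions on $W\times\P^1$. On $t=0$ we have $a=1$ and $b=\omega(f'(0))$,
which is not identically zero by (c). Put $\theta_t=(a/b)\,e^*\omega$. The form $dt+\theta_t$
is integrable, and this gives
\[
d_W\theta_t=\theta_t\wedge\frac{\partial\theta_t}{\partial t}.
\]
The right-hand side vanishes, since both factors are multiples of $e^*\omega$. Therefore
\[
\theta_0=\frac{e^*\omega}{\omega(f'(0))}
\]
is a closed rational $1$-form on $W$ which defines $e^*\F$. \qed

\section{From closed forms to vector fields}\label{S:closed}

We now show that the conclusion of Theorem \ref{TI:pairs} determines the structure of $\F$.

\begin{thm}\label{T:group}
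Let $\F$ be a purely transcendental codimension one foliation with $\KF\equiv0$ on a
projective manifold $X$ of dimension $n\ge2$. Suppose that $e^*\F$ is defined by a closed
rational $1$-form, for some dominant morphism $e:W\to X$ from a smooth variety. Then, after a
finite \'etale covering, $T\F$ is trivial, $X$ is an equivariant compactification of a
commutative algebraic group, and $\F$ is induced by a Lie subgroup of codimension one.
\end{thm}

\subsection{A covering branched along leaves}

\begin{lemma}\label{L:norm}
There are a finite union $D$ of hypersurfaces tangent to $\F$, and a connected finite \'etale
Galois covering $X^\circ\to X\setminus D$ on which $\F$ is defined by a closed regular
$1$-form $\theta$.
\end{lemma}
\begin{proof}
Replacing $W$ by a general subvariety of dimension $n$, we may assume that $e$ is generically
finite, say of degree $k$. Let $\omega$ be a rational $1$-form defining $\F$, and let
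$u\in\C(W)$ be such that $e^*\omega/u$ is closed. This means that
$d(e^*\omega)=\frac{du}{u}\wedge e^*\omega$. Summing over the $k$ local inverses of $e$, we get
\[
k\,d\omega=\frac{dU}{U}\wedge\omega,
\]
where $U\in\C(X)$ is the norm of $u$.

Consider the rational section $\sigma=\omega^{\otimes k}/U$ of $(N^*\F)^{\otimes k}$. Near a
smooth point of $\F$, write $\omega=g\,d\phi$ with $\phi$ a submersion. The equation above
says that $g^k/U$ is a meromorphic function of $\phi$ alone. Hence the support $D$ of the
divisor of $\sigma$ is tangent to $\F$, and the local $k$-th roots of $\sigma$ are closed
$1$-forms. These roots form a cyclic \'etale covering of $X\setminus D$ inside the total space
of $N^*\F$. Take for $X^\circ$ a connected component, and for $\theta$ the tautological form.
\end{proof}

\subsection{Logarithmic forms}
Let $a:X^\circ\to A$ be the quasi-Albanese morphism \cite{Iitaka}. Its target is a
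semi-abelian variety, and $a^*:H^1(A,\C)\to H^1(X^\circ,\C)$ is an isomorphism. The pull-backs
of the invariant $1$-forms on $A$ are closed, and have at most logarithmic poles at the
general point of each boundary divisor of any normal compactification of $X^\circ$. We call
them logarithmic forms.

\begin{lemma}\label{L:log}
There are logarithmic forms $\eta_1,\dots,\eta_{n-1}$ on $X^\circ$ whose restrictions to
$\ker\theta$ are linearly independent at a general point.
\end{lemma}
\begin{proof}
Otherwise $\ker da\cap\ker\theta\ne0$ everywhere. Let $z\in X^\circ$ be very general, and let
$V$ be a smooth affine Zariski neighborhood of $z$ in its fiber under $a$. The class of
$\theta$ in $H^1(X^\circ,\C)$ comes from $A$, so it vanishes on $V$. Regular forms compute the
cohomology of a smooth affine variety \cite{Grothendieck}, hence $\theta_{|V}=dg$ for a
regular function $g$. By assumption $g$ is nowhere an immersion, so its level set through $z$
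contains a curve through $z$. The image of this curve in $X$ is tangent to $\F$ and is not
contained in $\Sigma$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:group}}
Let $\nu:X'\to X$ be the normalization of $X$ in $\C(X^\circ)$, and let $\Gamma$ be its Galois
group. Put $X'_0=\nu^{-1}(X\setminus\sing(\F))$. Its complement has codimension at least two
in the normal projective variety $X'$.

At a general point of a component of $D$ there are coordinates in which $\F$ is given by
$dx_n=0$ and $D=\{x_n=0\}$. Above such a point, $\nu$ has the form
$(x_1,\dots,x_{n-1},z)\mapsto(x_1,\dots,x_{n-1},z^m)$. A logarithmic form is a holomorphic
combination of $dx_1,\dots,dx_{n-1}$ and $dz/z$, so it takes holomorphic values on the frame
$\partial/\partial x_1,\dots,\partial/\partial x_{n-1}$ of $\nu^*T\F$. By normality, the forms
of Lemma \ref{L:log} therefore define a morphism
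\[
(\eta_1,\dots,\eta_{n-1}):\nu^*T\F\longrightarrow\mathcal O^{\oplus(n-1)}
\]
on all of $X'_0$. Its determinant extends to a non-zero section of $\nu^*\KF$ on $X'$, which
has no zeros because $\nu^*\KF\equiv0$. So this morphism is an isomorphism on $X'_0$.

Let $\xi_1,\dots,\xi_{n-1}$ be the frame dual to the $\eta_i$. It is a basis of
$\mathfrak h=H^0(X'_0,\nu^*T\F)$, since regular functions on $X'_0$ are constant. Viewed as
vector fields on $X^\circ\cap X'_0$, the $\xi_i$ commute: their brackets are tangent to the
foliation, and $\eta_l([\xi_i,\xi_j])=-d\eta_l(\xi_i,\xi_j)=0$.

Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $\mathfrak h$. An element of
$\Gamma$ which fixes a point of $X'_0$ acts trivially on the fiber of $\nu^*T\F$ at that
point, because this bundle is a pull-back. Evaluation identifies $\mathfrak h$ with that
fiber, so the element lies in $\Gamma_0$. Thus $X'/\Gamma_0\to X$ is \'etale over
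$X\setminus\sing(\F)$, and then everywhere by purity of the branch locus. Replace $X$ by this
covering. The $\xi_i$ descend to commuting vector fields which trivialize $T\F$ outside
$\sing(\F)$, and hence everywhere, as $T\F$ is reflexive.

Let $G$ be the Zariski closure of the commutative subgroup $\exp\mathfrak h$ in the algebraic
group $\Aut^0(X)$. It is connected and commutative. The $G$-orbit of a very general point
contains the plaque of that point, so by Lemma \ref{L:rigid} it is dense, hence open. By
commutativity the stabilizer of the point fixes the whole orbit, so it is trivial. Therefore
$X$ is an equivariant compactification of $G$, and $\F$ is induced by the subgroup
$\exp\mathfrak h$, which has codimension one. \qed

\section{Structure}\label{S:structure}

\subsection{Existence of a closed form}

\begin{prop}\label{P:closed}
Let $\F$ be a purely transcendental codimension one foliation with $\KF\equiv0$ on a
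projective manifold $X$ of dimension $n\ge2$. Then $e^*\F$ is defined by a closed rational
$1$-form, for some dominant morphism $e:W\to X$ from a smooth variety.
\end{prop}
\begin{proof}
Let $\rho:X\dashrightarrow R$ be the maximal rationally connected fibration, with $R$ a
projective manifold. It restricts to a proper morphism from a dense open subset of $X$ to one
of $R$, with rationally connected general fibers \cite[IV.5]{Kollar}. The base $R$ is not
uniruled \cite{GHS}, so $K_R$ is pseudo-effective by Theorem \ref{T:CP}.

Suppose that $\dim R\le n-2$. A general fiber $V$ has trivial normal bundle, and admits a
morphism $f:\P^1\to V$ with $f^*TV$ ample \cite[IV.3]{Kollar}. Then
$f^*TX\simeq f^*TV\oplus\mathcal O^{\oplus\dim R}$, and Theorem \ref{TI:pairs} gives the
result.

We claim that $\F$ is smooth in the two remaining cases. If $\dim R=n$, then $X$ is not
uniruled, and this is Corollary \ref{C:psef}. If $\dim R=n-1$, then $\rho^*K_R$ extends to a
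pseudo-effective line bundle $L$ on $X$, with a morphism $L\to\Omega^{n-1}_X$. The composition
\[
L\longrightarrow\Omega^{n-1}_X\stackrel{v}{\longrightarrow}\KF
\]
is not zero, because the general fiber of $\rho$ is not tangent to $\F$. Its divisor is
effective and numerically equivalent to $-L$, so it is zero. Hence $v$ vanishes nowhere, which
proves the claim.

It remains to go through the list in \S\ref{S:previous}. Case (1) is excluded, as $\F$ is
purely transcendental. In case (2), a closed holomorphic $1$-form defines $\F$ on an \'etale
covering. In case (3), the monodromy group in $\Aut(\P^1)$ is virtually abelian, since
$\pi_1(B)$ is. In a suitable coordinate $z$, a subgroup of finite index therefore preserves
$dz$ or $dz/z$. This form induces a closed rational $1$-form defining $\F$ on the
corresponding \'etale covering.
\end{proof}

\subsection{Proof of the main result (Theorem \ref{TI:main})}
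Part (1) is Corollary \ref{C:canonical}. Suppose that $\F$ has canonical singularities. By
Theorem \ref{T:product}, on a finite \'etale covering $Y\times Z$ with $K_Y$ trivial, $\F$ is
the pull-back of a purely transcendental codimension one foliation $\G$ on $Z$ with
$\KG\equiv0$.

If $\dim Z=1$, then $\G$ is the foliation by points. Its tangent sheaf is trivial of rank
zero, and the leaves of $\F$ are algebraic. If $\dim Z\ge2$, then Proposition \ref{P:closed}
and Theorem \ref{T:group} apply to $\G$. After a further finite \'etale covering of $Z$, the
sheaf $T\G$ is trivial, $Z$ is an equivariant compactification of a commutative algebraic
group, and $\G$ is induced by a Lie subgroup of codimension one. \qed

\end{document}
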